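# Time Dilation, Unruh Noise and the Lifetime of Entanglement between Non-uniformly Accelerated Detectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ostapchuk, Lin, Mann and Hu found numerically, for one trajectory, that a non-uniformly accelerated oscillator detector behaves as if in a bath of time-varying temperature, and that time dilation delays its disentanglement from a partner. We prove the first statement for general worldlines, with an error bound that is uniform in time, and we determine how far the second can be pushed. A detector on any rectilinear worldline of bounded acceleration, with Minkowski time growing as $e^{\kappa\tau}$ in proper time, is on average at least as noisy as one at temperature $\kappa/2\pi$. This holds at every frequency and every coupling, and it is sharp. For weakly coupled, widely separated detectors of frequency $\Omega$ and damping rate $\gamma$, the longest Minkowski time for which a prescribed EPR variance can be kept is $\Omega^{-1}\exp[(\rho+o(1))\pi\Omega/\gamma]$. We find the constant $\rho$ and the optimal acceleration, which is not uniform.

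## I. Introduction

Acceleration has two opposing effects on a detector that is entangled with a partner. It heats the detector through the Unruh effect [1], and it slows the detector's clock, so that less damping occurs in a given Minkowski time.

Ostapchuk, Lin, Mann and Hu [2] studied this competition for two oscillator detectors, one at rest and one passing from rest to uniform acceleration. Their numerical correlators resemble those of an oscillator at the instantaneous Unruh temperature, and their disentanglement time increases with the acceleration. This leaves two questions. When is the instantaneous temperature correct? How long can time dilation protect entanglement if the worldline is chosen freely?

The first question goes back to Raval, Hu and Koks [3]. Exact expressions for the first-order transition rate are known [4,5]. They have been expanded formally in $\dot a/a^2$ and higher derivatives of the proper acceleration $a$ [6,7], but $\dot a/a^2$ is unbounded on the trajectory of Ref. [2]. Oscillatory motion was studied in Ref. [8]. Matsuda [9] recently showed, in 1+1 dimensions, that a local temperature misses the exponentially small tail of the response at large gap.

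Work on the second question has treated particular worldlines, including uniform acceleration, finite bursts and twin trajectories [10–12]. Borsten and Kim [13] argued from the temperature of a uniformly accelerated observer that the time gained in the twin paradox is limited. Such an argument does not exclude a non-uniform motion that dilates time equally well with less noise. We know of no earlier bound that does.

We obtain three results.

1. The instantaneous-temperature law holds with an error controlled by the total variation of the acceleration, with no condition on $\dot a/a^2$ (Theorem 1). It gives the disentanglement time of Ref. [2] at weak coupling as the root of an explicit equation.
2. Among rectilinear worldlines with a given exponential rate of time dilation, uniform acceleration has the least time-averaged noise, at any coupling (Theorem 2).
3. The maximal lifetime of EPR entanglement over rectilinear worldlines is determined to leading exponential order, together with the worldline that attains it (Theorem 3).

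The last two results have weaker versions for arbitrary motion in three space dimensions.

Section II sets up the model. Section III gives the results for a single detector and then for the entanglement of a pair, and Sec. IV summarizes them. The three appendices prove the three theorems.

## II. Detectors in non-uniform acceleration

We use the model of Ref. [2], with $\hbar=c=m_0=1$. Each detector is a pointlike oscillator on a smooth worldline $z(s)$, parametrized by proper time. From $s=0$ on, it couples with strength $\lambda_0$ to a massless scalar field in 3+1 dimensions. The field starts in the Minkowski vacuum, uncorrelated with the detectors.

We work at large separation, dropping the mutual influences and the field-induced cross correlators. Both vanish at any fixed time as the separation tends to infinity, and both are absent if only one detector is coupled. Each detector then obeys [14]

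$$\ddot Q+2\gamma\dot Q+(\Omega^2+\gamma^2)Q=\lambda_0\Phi_0(z(s)),\qquad \gamma=\lambda_0^2/8\pi, \tag{1}$$

where $\Phi_0$ is the free field. With $P=\dot Q$, the operator $b=[\Omega Q+i(P+\gamma Q)]/\sqrt{2\Omega}$ is an annihilation operator, and

$$b(\tau)=e^{-(\gamma+i\Omega)\tau}b(0)+F,\qquad F=\frac{i\lambda_0}{\sqrt{2\Omega}}\int g(s)\,\Phi_0(z(s))\,ds. \tag{2}$$

Here $g(s)=e^{-(\gamma+i\Omega)(\tau-s)}$ on $[0,\tau]$, and $g=0$ elsewhere.

Let $\Delta=s-s'$, and let $\sigma(s,s')$ be the proper length of the straight segment joining $z(s')$ and $z(s)$. On the worldline, $4\pi^2$ times the Wightman function equals [2,4]

$$-\frac1{(\Delta-i0)^2}+f(s,s'),\qquad f=\frac1{\Delta^2}-\frac1{\sigma^2}. \tag{3}$$

Its symmetric part defines the noise form $N=N_0+\delta N$, where

$$N_0[G]=\frac12\int|\omega|\,|\hat G(\omega)|^2d\omega,\qquad \delta N[G]=\iint G(s)\overline{G(s')}f(s,s')\,ds\,ds', \tag{4}$$

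and $\hat G(\omega)=\int Ge^{-i\omega s}ds$.

Since $g$ is discontinuous, $N_0[g]$ diverges logarithmically. As in Refs. [2,14], we regulate only this inertial part. We insert a factor $e^{-\epsilon|\omega|}$, where $\epsilon$ is the time resolution, and put $\Lambda=\ln(1/\Omega\epsilon)$. Except in Theorem 2, we assume $\gamma\le\Omega/3$ and $\Lambda\ge\ln(\Omega/\gamma)$. Weak coupling means $\gamma\Lambda/\Omega\to0$.

The effect of the field on the detector is described by three numbers $\eta,\nu,m$:

$$\eta=e^{-2\gamma\tau},\qquad \tfrac12\langle\{F,F^\dagger\}\rangle=\frac{\gamma}{\pi\Omega}N[g]\equiv\frac{1-\eta}2+\nu,\qquad m=\langle F^2\rangle. \tag{5}$$

The number $\nu$ is the noise in excess of pure loss, and $m$ is the phase-sensitive noise.

Let $\mathbf a(s)$ be the acceleration in a Fermi–Walker frame, with $a=|\mathbf a|$ and $a_*=\sup a$. We have

$$\sigma^2(s,s')=\int_{s'}^s\!\!\int_{s'}^s\big(-\dot z(r)\cdot\dot z(r')\big)\,dr\,dr', \tag{6}$$

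and the integrand lies between $1$ and $\cosh a_*(r-r')$. Hence

$$0\le f\le f_{a_*}(\Delta)\le\min\Big(\frac{a_*^2}{12},\frac1{\Delta^2}\Big),\qquad f_a(\Delta)\equiv\frac1{\Delta^2}-\frac{a^2}{4\sinh^2(a\Delta/2)}. \tag{7}$$

The function $f_a$ is the kernel of uniform acceleration. It increases with $a$, has integral $a$ over the real line, and satisfies the standard identity

$$\int f_a(\Delta)\cos\omega\Delta\,d\Delta=2\pi\omega\,n_\omega(a),\qquad n_\omega(a)=\frac1{e^{2\pi\omega/a}-1}. \tag{8}$$

For $\omega>0$, the function $n_\omega(a)$ is increasing and convex in $a$, and is at most $a/2\pi\omega$.

The worldline of Ref. [2], with final acceleration $a_\infty$, can be written with a parameter $w>0$ as

$$a_\infty t=\frac w2-\frac1w,\qquad a_\infty s=\sinh^{-1}w-\frac{\sqrt{1+w^2}}w+\text{const},\qquad a=\frac{a_\infty w^3}{(1+w^2)^{3/2}}. \tag{9}$$

Its rapidity is $\frac12\ln(1+w^2)$.

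## III. Detector correlators and entanglement dynamics

### A. Single detectors: the instantaneous temperature

An oscillator in a bath at temperature $a(s)/2\pi$ would have $m=0$ and excess noise

$$\nu_U(\tau)=2\gamma\int_0^\tau e^{-2\gamma(\tau-s)}\,n_\Omega(a(s))\,ds. \tag{10}$$

**Theorem 1.** *There is an absolute constant $C$ such that, for every worldline and every $\tau$,*

$$|\nu-\nu_U|+|m|\le C\,\frac{\gamma\Lambda}{\Omega}\Big(1+\frac{a_*+J}{\Omega}\Big),\qquad J=\int_0^\tau e^{-2\gamma(\tau-s)}|\dot{\mathbf a}|\,ds. \tag{11}$$

The acceleration may vanish, change direction or change abruptly. On the worldline (9), $a_*+J\le2a_\infty$. Thus Eq. (11) proves the temperature law observed in Ref. [2] and bounds the non-adiabatic oscillations seen there. It bounds the absolute error, so it is compatible with Ref. [9].

### B. Single detectors: the noise forced by time dilation

For rapidly varying acceleration, $J$ is large and Theorem 1 gives no information. A lower bound survives. Let $t(\tau)$ be the elapsed Minkowski time in the initial rest frame, and define the rate of time dilation by

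$$\kappa=\liminf_{\tau\to\infty}\frac{\ln t(\tau)}{\tau}.$$

We call a worldline *rectilinear* if it lies in a timelike two-plane.

**Theorem 2.** *On every rectilinear worldline of bounded acceleration, and for every $\omega>0$,*

$$\liminf_{\tau\to\infty}\frac1\tau\,\delta N\big[1_{[0,\tau]}e^{i\omega s}\big]\ \ge\ \frac{2\pi\omega}{e^{2\pi\omega/\kappa}-1}. \tag{12}$$

*For every $\gamma>0$, the lower limits of the proper-time averages of $\delta\langle Q^2\rangle_{\rm v}$ and $\delta\langle P^2\rangle_{\rm v}$ are at least their late-time values at uniform acceleration $\kappa$. Equality holds in both statements if the acceleration tends to a constant. For non-rectilinear worldlines, Eq. (12) holds with right side $\max(\kappa-\pi\omega,0)$.*

As in Ref. [2], $\delta\langle\cdot\rangle_{\rm v}$ is the field-induced part of a correlator minus its inertial value. The left side of Eq. (12), divided by $4\pi^2$, is also the mean first-order excitation rate of a two-level detector with gap $\omega$. No rectilinear motion can therefore achieve the dilation rate $\kappa$ with less than the Planck rate at temperature $\kappa/2\pi$.

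### C. Sudden death at weak coupling and large separation

Consider the setting of Ref. [2]. Detector $A$ is at rest, $B$ follows Eq. (9), and the coupling starts at $t_0\le0$. The initial state is the pure Gaussian state in which $Q_A+Q_B$ and $Q_A-Q_B$ have variances $\beta^{-2}$ and $\alpha^2$, with the momentum variances reciprocal to these. Put

$$\xi_+=\Omega/\beta^2-1,\qquad \xi_-=\Omega\alpha^2-1.$$

Hold $\xi_\pm$ fixed, and keep $a_\infty/\Omega$ and $\gamma(t-t_0)$ bounded.

The rapidity $\varphi$ gained by $B$ is then $O(\Lambda)$, and $\nu_U\le\gamma\varphi/\pi\Omega$. By Theorem 1, both detectors undergo pure loss up to errors $O(\gamma\Lambda/\Omega)$.

Undo the free rotations and measure covariances in units of their vacuum values. The position and momentum blocks are

$$1+\sqrt{\boldsymbol\eta}\,\Xi\sqrt{\boldsymbol\eta},\qquad 1+\sqrt{\boldsymbol\eta}\,\Pi\sqrt{\boldsymbol\eta}.$$

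Here $\boldsymbol\eta={\rm diag}(\eta_A,\eta_B)$, the matrix $\Xi$ has eigenvalues $\xi_\pm$ on the vectors $(1,\pm1)$, and $\Pi=(1+\Xi)^{-1}-1$. Partial transposition replaces $\Pi$ by $\tilde\Pi=\sigma_z\Pi\sigma_z$.

The state is entangled exactly when the determinant $\Sigma$ used in Ref. [2] is negative [15]. For these blocks,

$$16\,\Sigma=\det\big[(1+\sqrt{\boldsymbol\eta}\,\Xi\sqrt{\boldsymbol\eta})(1+\sqrt{\boldsymbol\eta}\,\tilde\Pi\sqrt{\boldsymbol\eta})-1\big]=\eta_A\eta_B\det\Xi\,\det\Pi\,\det(\Xi^{-1}+\tilde\Pi^{-1}+\boldsymbol\eta).$$

Since $\Pi^{-1}=-1-\Xi^{-1}$, the last matrix has diagonal entries $\eta_A-1$, $\eta_B-1$ and off-diagonal entries $\xi_+^{-1}-\xi_-^{-1}$. Therefore

$$\Sigma=\frac{\eta_A\eta_B\big[\xi_+^2\xi_-^2(1-\eta_A)(1-\eta_B)-(\xi_+-\xi_-)^2\big]}{16(1+\xi_+)(1+\xi_-)}+O\Big(\frac{\gamma\Lambda}\Omega\Big). \tag{13}$$

This bilinear dependence on the losses is known from quantum optics [16]. To leading order, sudden death occurs when

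$$(1-e^{-2\gamma\tau_A})(1-e^{-2\gamma\tau_B})=\big(\xi_+^{-1}-\xi_-^{-1}\big)^2, \tag{14}$$

where $\tau_A=t-t_0$ and $\tau_B$ is the elapsed proper time from Eq. (9). In this regime the acceleration enters only through $\tau_B$, which explains why it delays disentanglement in Ref. [2].

Unruh noise becomes important at rapidities of order $\Omega/\gamma$. Suppose $(a_*+J)/\Omega$ and $\gamma\tau$ stay bounded. By Theorem 1, the detector then evolves in the weak coupling limit through a thermal attenuator. Such a channel destroys the entanglement of every input exactly when $\nu_U\ge\eta$ [17].

If $a(s)$ is non-decreasing and $\varphi=\int_0^\tau a\,ds$, Chebyshev's integral inequality and the convexity of $n_\Omega$ give

$$\frac{\nu_U}\eta\ge(e^{2\gamma\tau}-1)\,n_\Omega(\varphi/\tau)=\frac{e^{2\gamma\tau}-1}{e^{2\pi\Omega\tau/\varphi}-1}. \tag{15}$$

To leading order, all entanglement is thus lost by the time $\varphi=\pi\Omega/\gamma$. For uniform acceleration this threshold is exact and does not depend on $a$.

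### D. The longest lifetime of EPR entanglement

We now optimize over worldlines and initial states. We measure entanglement by the EPR variance

$$\mathcal D=\tfrac12\langle\{O,O^\dagger\}\rangle,\qquad O=e^{i\Omega\tau_B}b_B-e^{-i\Omega\tau_A}b_A^\dagger. \tag{16}$$

Separable states have $\mathcal D\ge1$ [15], and the ideal EPR state has $\mathcal D=0$.

Let $k$ be the number of detectors coupled to the field. For $k=2$ the detectors are identical and both may move. For $k=1$, detector $A$ is a lossless memory at rest.

For $0<D<1$, let $t_k(D)$ be the supremum of the Minkowski times at which $\mathcal D\le D$. The supremum runs over all initial states of the pair, Gaussian or not, and all rectilinear worldlines that start from rest at $t=0$ and have $a_*\le1/\epsilon$. The last condition says that the detector resolves the time scale of its own acceleration.

**Theorem 3.** *As $\gamma\Lambda/\Omega\to0$,*

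$$\frac{\gamma}{\pi\Omega}\ln\big[\Omega\,t_k(D)\big]\ \longrightarrow\ \rho_k(D)=\frac1k-\frac12+\int_0^{x_D}\frac{x\coth x-1}{x^2}\,dx, \tag{17}$$

*where $x_D$ solves*

$$\coth x_D-\frac{x_D}{\sinh^2x_D}=1-\frac{2(1-D)}k. \tag{18}$$

*The exception is $k=1$ with $D\le\frac12$, for which $\rho_1(D)=D$. The limit is approached by bounded, smooth approximations to the acceleration*

$$a(s)=\frac{\pi\Omega}{x(s)},\qquad \frac{\sinh x(s)}{x(s)}=e^{\gamma s}, \tag{19}$$

*continued until $x=x_D$. For $k=1$ this is preceded by a short boost of rapidity $\pi\Omega/2\gamma$. In the exceptional case a boost of rapidity $\pi\Omega D/\gamma$ alone is optimal.*

*If non-rectilinear worldlines are allowed, the upper limit of the left side of Eq. (17) is at most $\frac12\ln\frac1{1-D}$ for $k=2$. For $k=1$ and $D\le\frac12$, the limit is still $D$.*

Time dilation can thus extend the lifetime from order $1/\gamma$ to an exponential in $\Omega/\gamma$, and Eq. (17) is the exact coefficient of that exponential.

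The optimal detector accelerates hardest at the start, because noise added early is damped together with the signal. By Eq. (15), a fixed profile with non-decreasing acceleration has exponent at most $1$. In contrast, $\rho_k(D)$ grows without bound, as $\ln\ln\frac1{1-D}$, when $D\to1$.

## IV. Summary

The instantaneous Unruh temperature describes a weakly coupled oscillator detector whenever the right side of Eq. (11) is small. For arbitrary rectilinear motion of bounded acceleration, the temperature set by the rate of time dilation gives a sharp lower bound on the averaged noise, at any coupling. Together these facts determine how long motion can protect EPR entanglement.

Three limitations remain. The bounds for non-rectilinear motion are not shown to be sharp, except in the last case of Theorem 3. The results for two coupled detectors take the separation to infinity first. Finally, $\mathcal D$ weighs both quadratures equally, so Theorem 3 does not bound the lifetime of entanglement that only a squeezed witness can detect.

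## Appendix A: Proof of Theorem 1

Throughout, $C$ denotes an absolute constant, and $E(s)=e^{-2\gamma(\tau-s)}$.

**Inertial part.** We have

$$|\hat g(\omega)|^2\le\frac4{\gamma^2+(\omega-\Omega)^2},\qquad \frac12\int|\hat g|^2d\omega=\frac{\pi(1-\eta)}{2\gamma}.$$

Write

$$|\omega|e^{-\epsilon|\omega|}=\Omega+(|\omega|-\Omega)e^{-\epsilon|\omega|}-\Omega(1-e^{-\epsilon|\omega|}).$$

In $N_0[g]$, the first term gives the part $(1-\eta)/2$ of Eq. (5). The second contributes $O(\ln(1/\gamma\epsilon))$, and the third contributes $O(\epsilon\Omega^2/\gamma+\epsilon\Omega\Lambda)$. Both are $O(\Lambda)$ by our assumptions. The same bound on $\hat g$ gives

$$\int|\omega|e^{-\epsilon|\omega|}|\hat g(\omega)\hat g(-\omega)|\,d\omega=O(\Lambda).$$

Consequently

$$\nu=\frac\gamma{\pi\Omega}\,\delta N[g]+O\Big(\frac{\gamma\Lambda}\Omega\Big),\qquad m=-\frac\gamma{\pi\Omega}\iint g(s)g(s')f\,ds\,ds'+O\Big(\frac{\gamma\Lambda}\Omega\Big). \tag{A1}$$

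Define $T_\pm(s)=\int_0^se^{-(\gamma\pm i\Omega)\Delta}f(s,s-\Delta)\,d\Delta$. Then

$$\delta N[g]=2\,{\rm Re}\int_0^\tau E\,T_-\,ds,\qquad \iint g\,g\,f=2\int_0^\tau e^{-2(\gamma+i\Omega)(\tau-s)}T_+\,ds. \tag{A2}$$

**Freezing the acceleration.** Fix $s$, and write $a=a(s)$. Let $h=h_s(\Delta)$ be the integral of $|\dot{\mathbf a}|$ over $[\max(0,s-\Delta),s]$.

The Lorentz matrix $\mathsf M$ relating the Fermi–Walker frames at $r'$ and $r$ is the ordered exponential of the boost generator $\mathsf A(\mathbf a)$, whose norm is $|\mathbf a|$. For $r,r'\in[s-\Delta,s]$, the Dyson series gives

$$\big\|\mathsf M-e^{(r-r')\mathsf A(\mathbf a(s))}\big\|\le e^{a|r-r'|}(e^{h\Delta}-1).$$

Now $\mathsf M_{00}=-\dot z(r)\cdot\dot z(r')$. If $h\Delta\le1/5$, this quantity differs from $\cosh a(r-r')$ by a relative error of at most $3h\Delta$. By Eq. (6), both $\sigma^2$ and $\partial_\Delta\sigma^2$ are integrals of it with positive weights, so they have the same relative error.

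For uniform acceleration, $\sigma^{-2}\le\Delta^{-2}$ and $|\partial_\Delta\sigma^{-2}|\le C\Delta^{-3}$. The difference $\psi(\Delta)=f(s,s-\Delta)-f_a(\Delta)$ therefore satisfies

$$|\psi|\le Ch/\Delta,\qquad |\psi'|\le Ch/\Delta^2\qquad(h\Delta\le1/5).$$

For any value of $h$, the function $\psi$ is also the difference of two positive decreasing functions bounded by $\Delta^{-2}$.

Let $\Delta_j=2^j/\Omega$ for $j\in\mathbb Z$. Combining the two cases on $[\Delta_j,2\Delta_j]\cap(0,s]$ gives

$$\sup|\psi|+{\rm Var}\,\psi\le C\min\big(h_s(2\Delta_j)/\Delta_j,\ \Delta_j^{-2}\big).$$

The integral of $e^{-(\gamma\pm i\Omega)\Delta}\psi$ over this interval is at most $C\min(\Delta_j,1/\Omega)$ times the same bound. This follows by direct estimation or by integration by parts.

For $\Delta_j\le1/\gamma$, use $\int_0^\tau E(s)h_s(2\Delta_j)\,ds\le2\Delta_je^{4\gamma\Delta_j}J$. For larger $\Delta_j$, use the bound $\Delta_j^{-2}$ and $\int E\le1/2\gamma$. Summing over $j$ shows that replacing $f$ by $f_{a(s)}$ changes each expression in Eq. (A2) by at most $C(\Lambda J+\gamma)/\Omega$.

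**The frozen integrals.** The function $f_a$ is also a difference of two positive decreasing functions bounded by $\Delta^{-2}$. Extending the $\Delta$ integral to infinity therefore changes $T_\pm(s)$ by at most $\min(a_*/2,\,C/\Omega s^2)$. The integral of this over $s$ is at most $C\sqrt{a_*/\Omega}$. We may thus replace $T_\pm(s)$ by

$$\Theta_\pm(a(s))=\int_0^\infty e^{-(\gamma\pm i\Omega)\Delta}f_{a(s)}\,d\Delta.$$

Next remove the factor $e^{-\gamma\Delta}$ from $\Theta_-$. The range $\Delta\le1/\Omega$ contributes an error of at most $\gamma a_*/2\Omega$. On each later dyadic interval, the supremum and variation of $(1-e^{-\gamma\Delta})f_a$ are at most $C\gamma/\Delta_j$, so these intervals contribute at most $C\gamma$ in total. By Eq. (8),

$$2\,{\rm Re}\int_0^\tau E\,\Theta_-\,ds=2\pi\Omega\int_0^\tau E\,n_\Omega(a)\,ds+O(1+a_*/\Omega).$$

Finally, $|\Theta_+(a)|\le a/2$ and $|\Theta_+(a)-\Theta_+(a')|\le|a-a'|/2$, because $f_a$ increases with $a$. Integration by parts in $s$ bounds the second expression in Eq. (A2), with $T_+$ replaced by $\Theta_+$, by $C(a_*+J)/\Omega$. Substituting these estimates in Eq. (A1) proves Eq. (11). ∎

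## Appendix B: Lower bounds on the noise

### 1. An inequality in a causal diamond

Fix proper times $s_-<s_+$, and let $G$ be smooth with compact support in $(s_-,s_+)$. Define

$$\zeta(s)=\ln\frac{\sigma(s_-,s)}{\sigma(s,s_+)},\qquad S[G]={\rm Im}\int\bar G\dot G\,ds,\qquad L[G]=\int|G|^2d\zeta.$$

The increasing function $\zeta$ is the modular time of the diamond with tips $z(s_\pm)$, familiar from Ref. [18].

**Lemma 1.** *On a rectilinear worldline, $N[G]\ge\pi S\coth(\pi S/L)$. On any worldline, $N[G]\ge\max(\pi|S|,L)$.*

*Proof of the rectilinear bound.* In null coordinates, $\dot u\dot v=1$ and $\sigma^2=\Delta u\,\Delta v$. Put

$$X=\ln\frac{u-u_-}{u_+-u},\qquad Y=\ln\frac{v-v_-}{v_+-v},$$

so that $\zeta=(X+Y)/2$. Let primes denote evaluation at $s'$. Direct substitution gives

$$\frac{\sqrt{\dot u\dot u'}}{\Delta u}=\frac{\sqrt{\dot X\dot X'}}{2\sinh(\Delta X/2)},$$

and likewise for $v$ and $Y$. Hence

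$$\frac{\Delta^2}{\sigma^2}=q(s,s')\,\frac{\Delta X/2}{\sinh(\Delta X/2)}\,\frac{\Delta Y/2}{\sinh(\Delta Y/2)},\qquad q=\frac{\Delta^2\sqrt{\dot X\dot X'\dot Y\dot Y'}}{\Delta X\,\Delta Y}. \tag{B1}$$

The function $q$ is smooth and symmetric, and $q=1+O(\Delta^2)$.

Consider the non-negative form

$$W_1[H]=\lim_{\varepsilon\downarrow0}\int_0^\infty\!\!\int_0^\infty e^{-\varepsilon(\omega_1+\omega_2)}\Big|\int H\sqrt{\dot X\dot Y}\,e^{-i\omega_1X-i\omega_2Y}ds\Big|^2d\omega_1\,d\omega_2.$$

Its kernel is

$$-\frac{\sqrt{\dot X\dot X'\dot Y\dot Y'}}{(\Delta X-i0)(\Delta Y-i0)}=-\frac{q}{(\Delta-i0)^2}.$$

The equality holds because $X$ and $Y$ are smooth with positive derivatives, so both factors are boundary values from the same half-plane [19].

This kernel differs from the inertial one by a real symmetric function. Thus $W_1[H]-W_1[\bar H]=2\pi S[H]$. Both terms are non-negative, so

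$$N_1[H]\equiv\tfrac12\big(W_1[H]+W_1[\bar H]\big)\ge\pi|S[H]|. \tag{B2}$$

Let $\mu_1,\mu_2$ be independent random variables with density $\frac\pi2{\rm sech}^2\pi\mu$. Their characteristic function is $(y/2)/\sinh(y/2)$. Equations (B1) and (B2) now give

$$N[G]=\mathbb E\,N_1\big[Ge^{i\mu_1X+i\mu_2Y}\big]\ge\pi\,\mathbb E\,|S+\mu_1L_X+\mu_2L_Y|,$$

where $L_X=\int|G|^2dX$ and $L_Y=\int|G|^2dY$.

The right side is convex and symmetric in $(L_X,L_Y)$. It does not increase when both are replaced by their mean $L$. Using $\pi|A|=\int(1-\cos Ay)\,y^{-2}dy$ and Eq. (8), we find

$$\pi\,\mathbb E\,|S+(\mu_1+\mu_2)L|=\pi|S|+\int f_L(y)\cos Sy\,dy=\pi S\coth\frac{\pi S}L.$$

*Proof of the general bound.* Positivity of the Wightman function (3) gives $N\ge\pi|S|$, exactly as in Eq. (B2).

For the other bound, let $e=[z(s)-z(s')]/\sigma$ with $s>s'$. Differentiation gives

$$\tfrac12\partial_s\partial_{s'}\ln\sigma^2=\frac{-\dot z\cdot\tilde z}{\sigma^2}\ge\frac1{\sigma^2},\qquad \tilde z=-\dot z'-2(\dot z'\cdot e)e.$$

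The inequality holds because $\tilde z$ is a future-directed unit vector. This is a Lorentzian version of the Doyle–Schramm cosine formula [20].

It follows that $f\ge-\frac12\partial_s\partial_{s'}\ln(\sigma^2/\Delta^2)$. Integrating over $s'$,

$$V(s)\equiv\frac1{s-s_-}+\frac1{s_+-s}+\int_{s_-}^{s_+}f\,ds'\ \ge\ \dot\zeta(s).$$

Since $N_0[G]=\frac12\iint_{\mathbb R^2}|G-G'|^2/\Delta^2$, we have the identity

$$N[G]=\frac12\iint_{(s_-,s_+)^2}\frac{|G-G'|^2}{\sigma^2}+\int V|G|^2ds.$$

This is a ground-state representation of the kind used for Hardy inequalities [21], and it gives $N\ge L$. ∎

By approximation, using Eq. (7), the lemma extends to bounded, piecewise smooth acceleration.

### 2. Localization in proper time

Let $\phi_\omega(\kappa)=2\pi\omega n_\omega(\kappa)$ for rectilinear worldlines, and $\phi_\omega(\kappa)=\max(\kappa-\pi\omega,0)$ in general. Both functions are convex and non-decreasing.

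**Lemma 2.** *Let $\omega>0$, $\gamma\ge0$ and $\ell>0$, with $\gamma\ell\le1$. Let $g=1_{[0,\tau]}e^{-(\gamma+i\omega)(\tau-s)}$ and $I=[-2\ell,\tau+\ell]$. There are a number $Z\in[1,\cosh2\gamma\ell]$ and a function $\bar\kappa\ge0$ on $I$ such that*

$$\int_I\bar\kappa\,dr\ge\ln\frac{2t(\tau)}{9\ell}, \tag{B3}$$

$$\delta N[g]\ge\frac1Z\int_IE(r)\,\phi_\omega(\bar\kappa(r))\,dr-C\Big[\frac{\|g\|_2^2}\ell+1+\ln(1+a_*\ell)\Big]. \tag{B4}$$

*Proof.* We use a sliding version of the localization formula for $|p|$ [21]. Continue the worldline inertially before $0$ and after $\tau$. This does not change $\delta N[g]$. Take $s_-=-4\ell$ and $s_+=\tau+3\ell$.

Let $\chi$ be a fixed real, even, smooth bump, rescaled to have support in $(-\ell,\ell)$ and $\int\chi^2=1$. For $r\in I$, set

$$G_r(s)=\chi(s-r)e^{i\omega s},\qquad \bar\kappa(r)=L[G_r].$$

Then $S[G_r]=\omega$ and $N_0[G_r]\le\pi\omega+C/\ell$. Lemma 1 gives

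$$\delta N[G_r]\ge\phi_\omega(\bar\kappa(r))-C/\ell. \tag{B5}$$

For $s\in[-\ell,\tau]$ we have $\int_I\chi(s-r)^2dr=1$. Hence

$$\int_I\bar\kappa\,dr\ge\zeta(\tau)-\zeta(-\ell)=\ln\frac{\sigma(s_-,\tau)\,\sigma(-\ell,s_+)}{9\ell^2}.$$

Both factors in the numerator are at least $\sigma(-\ell,\tau)$. Also $\sigma^2(-\ell,\tau)=\ell^2+2\ell t+\sigma^2(0,\tau)\ge2\ell t$. This proves Eq. (B3).

Put $Z=\int e^{2\gamma r}\chi(r)^2dr$. Then

$$\frac1Z\int_IE(r)\,\delta N[G_r]\,dr=\iint U(s,s')\,e^{i\omega\Delta}f\,ds\,ds',\qquad U=\frac1Z\int_IE(r)\chi(s-r)\chi(s'-r)\,dr.$$

On the square $[0,\tau]^2$ we have $U=|g(s)g(s')|\,\Gamma(\Delta)$, where

$$\Gamma(\Delta)=\frac1Z\int e^{2\gamma r}\chi(r+\Delta/2)\,\chi(r-\Delta/2)\,dr.$$

This function is even and $\Gamma(0)=1$, so $|1-\Gamma|\le C\min(1,\Delta^2/\ell^2)$. Since $f\le\Delta^{-2}$, the integral over the square differs from $\delta N[g]$ by at most $C\|g\|_2^2/\ell$.

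Outside the square, $U$ is bounded and vanishes unless both times lie in $[-3\ell,\tau+2\ell]$. The kernel $f$ vanishes when both times precede $0$ or both follow $\tau$. The remaining contribution is therefore at most

$$C\int_0^{3\ell}dr\int_r^\infty\min(a_*^2,\Delta^{-2})\,d\Delta\le C[1+\ln(1+a_*\ell)].$$

Equation (B5), together with $\int_IE\le\|g\|_2^2+C\ell$, now gives Eq. (B4). ∎

### 3. Proof of Theorem 2

Apply Lemma 2 with $\gamma=0$, and use Jensen's inequality. Dividing by $\tau$ and letting $\tau\to\infty$ gives the lower bound $\phi_\omega(\kappa)-C/\ell$. Letting $\ell\to\infty$ proves Eq. (12) and its non-rectilinear version.

Now let $\gamma>0$ be arbitrary. Put $K(s)=e^{-\gamma s}\sin\Omega s$ for $s\ge0$, and $K=0$ otherwise. Solving Eq. (1) gives

$$\delta\langle Q^2(\tau)\rangle_{\rm v}=\frac{2\gamma}{\pi\Omega^2}\int_0^\tau\!\!\int_0^\tau K(\tau-s)K(\tau-s')f\,ds\,ds'.$$

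Integrate over $0\le\tau\le T$. With $s,s'$ restricted to $[0,T]$, extending the $\tau$ integral to infinity changes the result by a bounded amount, since $f$ is bounded and $K$ decays exponentially. Plancherel's theorem then gives

$$\int_0^T\delta\langle Q^2\rangle_{\rm v}\,d\tau=\frac\gamma{\pi^2\Omega^2}\int|\hat K(\omega)|^2\,\delta N\big[1_{[0,T]}e^{i\omega s}\big]\,d\omega+O(1).$$

The last factor is even in $\omega$ and, by Eq. (7), has modulus at most $a_*T$. Fatou's lemma and Eq. (12) give the claim for $Q$. Replacing $K$ by $\dot K$ gives it for $P$.

If the acceleration tends to a constant, that constant has magnitude $\kappa$, and $f(s,s-\Delta)\to f_\kappa(\Delta)$ as $s\to\infty$. Dominated convergence gives equality. ∎

## Appendix C: Proof of Theorem 3

**Reduction to one detector.** By Eq. (2), $\mathcal D$ is the sum of the two noise terms (5) and the symmetrized second moment of

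$$O_0=\sqrt{\eta_B}\,b_B(0)-\sqrt{\eta_A}\,b_A^\dagger(0).$$

Since $[O_0,O_0^\dagger]=\eta_B-\eta_A$, this moment is at least $|\eta_A-\eta_B|/2$. Hence $\mathcal D\le D$ requires

$$1-\eta+k\nu\le D \tag{C1}$$

for $B$ when $k=1$, and for at least one detector when $k=2$.

Conversely, suppose Eq. (C1) holds strictly. For $k=2$, give both detectors the same acceleration profile and use a sufficiently squeezed two-mode vacuum. For $k=1$, use the two-mode squeezed vacuum annihilated by $O_0^\dagger$. In both cases $\mathcal D\le D$.

**Upper bound.** Define

$$\hat n(y)=\frac1{e^{1/y}-1},\qquad d_k=\frac{1-D}k,\qquad \delta=\sqrt{\frac\gamma\Omega}+\frac{\gamma\Lambda}\Omega.$$

Constants below may depend on $D$. Apply Lemma 2 with $\omega=\Omega$ and $\ell=(\gamma\Omega)^{-1/2}$. Since $a_*\le1/\epsilon$, Eqs. (A1) and (B4) give

$$\nu\ge\frac{2\gamma}Z\int_IE(r)\,n_\Omega(\bar\kappa(r))\,dr-O(\delta).$$

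In particular $\nu\ge-O(\delta)$, so Eq. (C1) keeps $\gamma\tau$ bounded for small $\delta$.

Multiplying Eq. (C1) by $e^{2\gamma\tau}$ turns it into

$$(1-D)(e^{2\gamma\tau}-1)+ke^{2\gamma\tau}\nu\le D.$$

Put $\theta=2\gamma(r+2\ell)$ and $y=\bar\kappa/2\pi\Omega$. The last two displays and Eq. (B3) imply that, on some interval $[0,\theta_1]$,

$$\int_0^{\theta_1}e^\theta\big[\hat n(y)+d_k\big]d\theta\le\frac Dk+O(\delta),\qquad \frac\gamma{\pi\Omega}\ln\Omega t\le\int_0^{\theta_1}y\,d\theta+O(\delta). \tag{C2}$$

For $0<p\le1$, let $\hat n^*(p)=\sup_{y\ge0}[py-\hat n(y)]$. Then $y\le e^\theta\hat n(y)+e^\theta\hat n^*(e^{-\theta})$. Inserting this in Eq. (C2) gives

$$\frac\gamma{\pi\Omega}\ln\Omega t\le\frac Dk+\int_0^1\max\big(\hat n^*(p)-d_k,\,0\big)\frac{dp}{p^2}+O(\delta). \tag{C3}$$

To evaluate the integral, write $y=1/2x$. The supremum defining $\hat n^*$ is attained where $p=\hat n'(y)$, so that

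$$p=\frac{x^2}{\sinh^2x},\qquad \hat n^*=\frac12\Big(1-\coth x+\frac x{\sinh^2x}\Big),\qquad \frac{d\hat n^*}{dp}=\frac1{2x}.$$

Thus $\hat n^*$ increases from $0$ to $\frac12$ as $p$ goes from $0$ to $1$.

If $d_k\ge\frac12$, the integral in Eq. (C3) vanishes. This is the exceptional case. Otherwise $\hat n^*=d_k$ at $x=x_D$. Integration by parts, with $dp/p=-2(\coth x-1/x)\,dx$, gives

$$\int_0^1\max(\hat n^*-d_k,0)\frac{dp}{p^2}=d_k-\frac12+\int_0^{x_D}\frac{x\coth x-1}{x^2}\,dx. \tag{C4}$$

Since $D/k+d_k=1/k$, the bound (C3) is $\rho_k(D)+O(\delta)$.

For non-rectilinear worldlines the same argument applies with $\hat n(y)$ replaced by $\max(y-\frac12,0)$, for which $\hat n^*(p)=p/2$. Equation (C3) then gives $\frac12\ln\frac1{1-D}$ for $k=2$. It gives $D$ for $k=1$ and $D\le\frac12$.

**Attainment.** Call the first integral in Eq. (C2) the cost of a profile $y(\theta)$, and $\int y\,d\theta$ its gain.

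The profile (19) has $\hat n'(y)=e^{-\theta}$ with $\theta=2\gamma s$, so the Legendre inequality used above is an equality. Its gain up to $x_D$ is the integral in Eq. (17). By Eq. (C4), its cost is $\frac12-d_k$.

Since $y-\frac12\le\hat n(y)\le y$, a boost concentrated near $\theta=0$ has, in the limit of zero duration, a cost equal to its gain. Adding a boost of gain $\frac1k-\frac12$ brings the cost to $D/k$ and the gain to $\rho_k(D)$. In the exceptional case a boost of gain $D$ alone does so.

The function $\hat n$ is Lipschitz. Truncating and smoothing these profiles therefore produces bounded smooth profiles with cost strictly below $D/k$ and gain arbitrarily close to $\rho_k(D)$.

Fix such a profile, and let $a(s)=2\pi\Omega\,y(2\gamma s)$. Then $a_*+J=O(\Omega)$. By Theorem 1, Eq. (C1) holds strictly once $\gamma\Lambda/\Omega$ is small enough.

The final rapidity is $\varphi=(\pi\Omega/\gamma)\int y\,d\theta$. The last interval of proper time of length $1/\Omega$ alone contributes at least $e^{\varphi-a_*/\Omega}/2\Omega$ to $t$. Hence

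$$\liminf\frac\gamma{\pi\Omega}\ln\big[\Omega\,t_k(D)\big]\ge\int y\,d\theta.$$

Letting the gain approach $\rho_k(D)$ completes the proof. ∎

## References

[1] W. G. Unruh, Phys. Rev. D **14**, 870 (1976).

[2] D. C. M. Ostapchuk, S.-Y. Lin, R. B. Mann and B. L. Hu, *Entanglement dynamics between inertial and non-uniformly accelerated detectors*, arXiv:1108.3377.

[3] A. Raval, B. L. Hu and D. Koks, Phys. Rev. D **55**, 4795 (1997).

[4] J. Louko and A. Satz, Class. Quantum Grav. **23**, 6321 (2006); A. Satz, *ibid.* **24**, 1719 (2007).

[5] N. Obadia and M. Milgrom, Phys. Rev. D **75**, 065006 (2007).

[6] D. Kothawala and T. Padmanabhan, Phys. Lett. B **690**, 201 (2010).

[7] L. C. Barbado and M. Visser, *Unruh–DeWitt detector event rate for trajectories with time-dependent acceleration*, arXiv:1207.5525.

[8] J. Doukas, S.-Y. Lin, B. L. Hu and R. B. Mann, *Unruh effect under non-equilibrium conditions: oscillatory motion of an Unruh-DeWitt detector*, arXiv:1307.4360.

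[9] T. Matsuda, *The Unruh effect beyond uniform acceleration: two competing origins of the detector response*, arXiv:2612.40185.

[10] S.-Y. Lin, C.-H. Chou and B. L. Hu, Phys. Rev. D **78**, 125025 (2008); *Quantum teleportation between moving detectors*, arXiv:1502.03539.

[11] N. K. Dubey and S. Kolekar, *Memory effects and entanglement dynamics of finite time acceleration*, arXiv:2508.07830.

[12] K. Hari, S. Barman and D. Kothawala, *Twin-paradox and entanglement*, arXiv:2512.10908.

[13] L. Borsten and H. Kim, *Limits to computational acceleration imposed by quantum field theory and quantum gravity*, arXiv:2604.00182.

[14] S.-Y. Lin and B. L. Hu, Phys. Rev. D **73**, 124018 (2006); **76**, 064008 (2007).

[15] R. Simon, Phys. Rev. Lett. **84**, 2726 (2000); L.-M. Duan, G. Giedke, J. I. Cirac and P. Zoller, *ibid.* **84**, 2722 (2000).

[16] F. A. S. Barbosa *et al.*, *Disentanglement in bipartite continuous-variable systems*, arXiv:1009.4255.

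[17] A. S. Holevo, Probl. Inf. Transm. **44**, 171 (2008).

[18] P. D. Hislop and R. Longo, Commun. Math. Phys. **84**, 71 (1982); P. Martinetti and C. Rovelli, Class. Quantum Grav. **20**, 4919 (2003); H. Casini and M. Huerta, *ibid.* **26**, 185005 (2009).

[19] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer), Sec. 8.2.

[20] See R. Langevin and J. O'Hara, J. Inst. Math. Jussieu **4**, 219 (2005).

[21] E. H. Lieb and H.-T. Yau, Commun. Math. Phys. **118**, 177 (1988); R. L. Frank, E. H. Lieb and R. Seiringer, J. Amer. Math. Soc. **21**, 925 (2008).
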